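\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sun's series of type X]{Sun's series for $1/\pi$ of type X and related congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n(b,c)$ be the coefficient of $x^n$ in $(x^2+bx+c)^n$. In 2026, Z.-W. Sun conjectured three series for $1/\pi$, said to be of type X, whose terms involve $\binom{2k}{k}T_k(b,c)T_{2k}(b_*,c_*)$. We evaluate a two-parameter family of such series. At points with complex multiplication we also determine the sum of the first $p$ terms modulo $p^2$, for both split and inert primes $p$. In this way we prove all three series and most of the congruences that Sun conjectured with them.
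\end{abstract}

\subjclass[2020]{Primary 11B65, 33C75; Secondary 11A07, 11G15}
\keywords{Generalized central trinomial coefficients, series for $1/\pi$, congruences}
\maketitle

\section{Introduction}

For $n\in\N=\{0,1,2,\ldots\}$, the generalized central trinomial coefficient $T_n(b,c)$ is the coefficient of $x^n$ in $(x^2+bx+c)^n$. If $P_n$ is the Legendre polynomial of degree $n$, then
\begin{equation}\label{Tn}
T_n(b,c)=\frac1\pi\int_0^\pi(b+2\sqrt c\cos\vartheta)^n\,d\vartheta
=(b^2-4c)^{n/2}P_n\left(\frac b{\sqrt{b^2-4c}}\right).
\end{equation}

In 2011, Sun \cite{Sun14} found many conjectural analogues of Ramanujan's series for $1/\pi$ involving these numbers, and he sorted them into types. Types I--III were proved by Chan, Wan and Zudilin \cite{CWZ}, and types IV and V by Wan and Zudilin \cite{WZ}. Rogers and Straub \cite{RS} proved another series of Sun by transforming it into type IV. Sun's series usually come with conjectural congruences for their partial sums, and he proved some of these in \cite[Section 3]{Sun14} by means of a product formula modulo $p^2$.

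Recently Sun \cite[Section 2]{Sun26} introduced a new type, called type X, and made the following conjecture.

\begin{conjecture}[{\cite[Conjecture 2.1]{Sun26}}]\label{c1}
We have
\begin{align}
\sum_{k=0}^\infty\frac{24k+5}{76^{2k}}\binom{2k}kT_k(1,-12)T_{2k}(8,-3)&=\frac{\sqrt{38(120+73\sqrt3)}}{6\pi},\tag{X1}\\
\sum_{k=0}^\infty\frac{585k+136}{(-85^2)^k}\binom{2k}kT_k(8,-9)T_{2k}(7,-9)&=\frac{85\sqrt{255}}{6\pi},\tag{X2}\\
\sum_{k=0}^\infty\frac{16k+3}{(-202^2)^k}\binom{2k}kT_k(19,-20)T_{2k}(9,-5)&=\frac{43\sqrt{101}}{75\pi}.\tag{X3}
\end{align}
\end{conjecture}

He also predicted $p$-adic analogues of (X2) and (X3). Here $\leg{\cdot}{\cdot}$ is the Jacobi symbol. Throughout the paper we leave aside $p=3$, for which the sums have only three terms.

\begin{conjecture}[{\cite[Conjectures 2.3(ii) and 2.4(ii)]{Sun26}}]\label{c2}
Let $p>5$ be a prime. If $p\ne17$, then
\begin{multline*}
\sum_{k=0}^{p-1}\frac{585k+136}{(-85^2)^k}\binom{2k}kT_k(8,-9)T_{2k}(7,-9)\\
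\equiv p\leg p{17}\left(75\leg p{15}+\frac{1053-16\leg p5}{17}\right)\pmod{p^2}.
\end{multline*}
If $p\neq101$, then
\begin{multline*}
\sum_{k=0}^{p-1}\frac{16k+3}{(-202^2)^k}\binom{2k}kT_k(19,-20)T_{2k}(9,-5)\\
\equiv\frac p{7575}\leg p{101}\left(16856\leg{-1}p+6000\leg p5-131\right)\pmod{p^2}.
\end{multline*}
\end{conjecture}

To our knowledge, no case of either conjecture has been proved before.

We need some notation. Put $d=w^2-4\beta$ and
\begin{equation}\label{tk}
t_k=\binom{2k}k\frac{T_k(\alpha+\beta,\alpha\beta)\,T_{2k}(w,\beta)}{d^{2k}}.
\end{equation}
This depends only on the ratio $w^2:\alpha:\beta$. The series (X1), (X2) and (X3) correspond to
\begin{equation}\label{triples}
(w,\alpha,\beta)=(8,4,-3),\quad(7,1,-9),\quad(9,1/4,-5).
\end{equation}
For $\tau$ in the upper half-plane let $Q=e^{\pi i\tau/2}$, let $\lambda=16Q^2-128Q^4+\cdots$ be the modular lambda function, and set
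$$
F=\Big(\sum_{n\in\Z}Q^{2n^2}\Big)^2,\qquad s=8Q\prod_{n=1}^\infty(1+Q^{4n-2})^{-12},\qquad c=1-2\lambda.
$$
Classically, $s^2+c^2=1$ and $F={}_2F_1(\frac12,\frac12;1;\lambda)$. For $h>0$ define
$$
\rho(h)=-\frac1{\pi F(ih)^2}\,\frac{d}{dh}\log\big(hF(ih)^2\big).
$$
Given $\tau_1$ and $\tau_2$, write $Q_j,F_j,s_j,c_j$ for the values at $\tau_j$, and take in \eqref{tk}
\begin{equation}\label{par}
w=s_1+s_2,\quad\alpha=s_1s_2,\quad\beta=-\frac{z^2}{16},\quad\text{where } z=1-s_1s_2-c_1c_2.
\end{equation}
Let $R=\sqrt{d/(2z)}$. When $\tau_1=ih_1$ and $\tau_2=ih_2$, we put, for $\{j,l\}=\{1,2\}$,
$$
b_j=\frac{(w^2+4\alpha)c_l+4ws_lc_j}{4(w^2-4\alpha)(1+\alpha)},\qquad
\ell_j=\rho(h_j)+\frac{ws_jc_j}d+s_j(s_jc_l-s_lc_j)\Big(\frac z{4d}-\frac1{2z}\Big).
$$
With $m=F_1/F_2$ and $n=h_2/h_1$, we also put
$$
A_1=\frac{Rb_1}m,\quad A_2=\frac{Rmb_2}n,\quad B_1=\frac{m\ell_1}R,\quad B_2=\frac{n\ell_2}{Rm},\quad
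\kappa=b_1\ell_1+b_2\ell_2+\frac\beta d.
$$
Finally, for a prime $p$ let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, with Frobenius automorphism $x\mapsto x^{\Fr}$. We fix an embedding of $\overline\Q$ into an algebraic closure of $W[1/p]$.

Our main theorem gives a family of series together with their $p$-adic analogues.

\begin{theorem}\label{main}
Let $h_1>0$ and $h_2>\max\{h_1,1/h_1\}$.

{\rm(i)} We have
$$
\sum_{k=0}^\infty(k-\kappa)t_k=\frac{A_1+A_2}{\pi h_1}.
$$

{\rm(ii)} Suppose that $h_1^2$ and $n$ are rational. Then $s_j,c_j,b_j,A_j,B_j$ and $\kappa$ are algebraic. Let $p>3$ be a prime unramified in $K=\Q(ih_1)$ such that $s_j,c_j\in W$ and $s_1s_2zd\in W^\times$. Let $e$ be an integer with $eb_1,eb_2,e\kappa\in W$. Then $A_j,B_j\in W[1/p]$ and
$$
\sum_{k=0}^{p-1}e(k-\kappa)t_k\equiv ep\left(L-\Big(\frac\beta d\Big)^p\Big(\frac{w^2-4\alpha}d\Big)^{(p-1)/2}\right)\pmod{p^2},
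$$
where
$$
L=\begin{cases}-A_1B_1^{\Fr}-A_2B_2^{\Fr}&\text{if $p$ splits in $K$},\\
A_1B_2^{\Fr}+A_2B_1^{\Fr}&\text{if $p$ is inert in $K$}.\end{cases}
$$
\end{theorem}

The choices $(h_1,h_2)=(1,3)$, $(\sqrt{3/5},\sqrt{15})$ and $(1,5)$ lead to the following result.

\begin{corollary}\label{cor}
Conjectures \ref{c1} and \ref{c2} are true.
\end{corollary}

The same method determines the sums without a linear factor.

\begin{theorem}\label{forms}
Let $p>3$ be a prime.

{\rm(i)} Take $v_k$, $N$ and $\Delta$ from a row of Table \ref{tab}, and suppose that $p$ divides neither $N$ nor the displayed denominator of $v_k$. Then, modulo $p^2$,
$$
\leg\Delta p\sum_{k=0}^{p-1}\binom{2k}kv_k\equiv
\begin{cases}4x^2-2p&\text{if }p=x^2+Ny^2,\\
\text{the value in the table}&\text{if $p$ has the other form listed there},\\
0&\text{if }\leg{-N}p=-1,\end{cases}
$$
where $x,y\in\Z$.

{\rm(ii)} If $p\equiv3\pmod4$ and $j\in\{0,1\}$, then
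$$
\sum_{k=0}^{p-1}k\binom{2k}k\frac{T_k(13,12)T_{2k}(7,3)}{74^{2k}}\equiv
\sum_{k=0}^{p-1}k^j\binom{2k}k\frac{T_k(3,2)T_{2k}(4,-2)}{(-288)^k}\equiv0\pmod p.
$$
\end{theorem}

\begin{table}[ht]
\caption{}\label{tab}
\small
$\begin{array}{c|l|c|c|l|l}
&v_k&N&\Delta&\text{other form}&\text{value}\\\hline
1&T_k(1,-12)T_{2k}(8,-3)/76^{2k}&4&19&\text{none}&\\
2&T_k(8,-9)T_{2k}(7,-9)/(-85^2)^k&15&17&p=3x^2+5y^2&2p-12x^2\\
3&T_k(19,-20)T_{2k}(9,-5)/(-202^2)^k&25&101&p=x^2+y^2,\ 5\mid x-y&4xy\\
4&T_k(3,-4)T_{2k}(1,-1)/(-100)^k&5&1&2p=x^2+5y^2&2p-2x^2\\
5&T_k(5,4)T_{2k}(3,1)/100^k&6&5&p=2x^2+3y^2&8x^2-2p\\
6&T_k(10,9)T_{2k}(2,9)/1024^k&6&-1&p=2x^2+3y^2&8x^2-2p\\
7&T_k(17,16)T_{2k}(9,4)/130^{2k}&10&13&p=2x^2+5y^2&2p-8x^2\\
8&T_k(13,12)T_{2k}(7,3)/74^{2k}&9&37&p=x^2+y^2,\ 3\mid x-y&4xy\\
9&T_k(37,36)T_{2k}(5,9)/22^{2k}&2&33&\text{none}&
\end{array}$
\end{table}

For $p>3$, Theorem \ref{forms} proves Conjectures 2.2(ii), 2.3(iii), 2.4(iii), 2.5, 2.6, 2.8, 2.9, 2.12(ii) and 2.13 of \cite{Sun26}, as well as the first congruence of Conjecture 2.7. (The residues modulo $24$ in Conjecture 2.6 should read $1,7$ and $5,11$.) We do not treat the integrality assertions in \cite[Section 2]{Sun26} or the second congruence of Conjecture 2.7. Nor do we treat Conjectures 2.10 and 2.11, whose terms are not of the form \eqref{tk}.

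For Theorem \ref{main}(i), we observe that $\sum t_k$ is essentially the Green function of a simple cubic lattice with two equal couplings. Delves and Joyce \cite{DJ} showed that this function is a product of two elliptic integrals, and we derive the version we need from \cite{WZ}. For the congruences, we use harmonic sums to compare the truncated series with the Frobenius structure of a product of two elliptic curves. The comparison follows the idea of excellent Frobenius lifts, as developed by Beukers and Vlasenko \cite{BV} and applied to modular forms by Beukers \cite{Be}. Earlier uses of complex multiplication for such congruences include \cite{CvH,CDLNS}. The treatment of inert primes through the cup product also appears, for hypergeometric series, in \cite{MP}.

Section 2 contains the proof of Theorem \ref{main}, and Section 3 those of Corollary \ref{cor} and Theorem \ref{forms}.

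\section{Proof of Theorem \ref{main}}

Put $X=X_1=\alpha/w^2$ and $Y=X_2=\beta/w^2$. Let $\theta_j=X_j\,\partial/\partial X_j$ and $\Theta=\theta_1+\frac12\theta_2$. Define
$$
C(i,j,l)=\frac{(2i+2j+2l)!}{(i!\,j!\,l!)^2},\qquad
a(i,n)=\sum_{j+l=n}C(i,j,l)=\frac{(2i+2n)!\,(2n)!}{i!^2\,n!^4},
$$
where the last step is Vandermonde's identity. Set
$$
g=\sum_{i,n\ge0}a(i,n)X^iY^n,\qquad\psi=(1-4Y)^{-1/2},\qquad S=\sum_{k=0}^\infty t_k.
$$

\begin{lemma}\label{prod}
As power series in $X$ and $Y$, we have
\begin{equation}\label{tC}
\psi t_k=\sum_{i+j=k}\ \sum_{l\ge0}C(i,j,l)X^iY^{j+l}
\end{equation}
and
\begin{equation}\label{Sg}
\psi S=g,\qquad\sum_{k=0}^\infty kt_k=\Theta S+\frac\beta dS.
\end{equation}
Under the substitution \eqref{par}, with $Q_1$ and $Q_2/Q_1$ small and $R$ close to $1$, we have
\begin{equation}\label{RFF}
S=RF_1F_2.
\end{equation}
\end{lemma}

\begin{proof}
Euler's transformation of ${}_2F_1(k+\frac12,k+1;1;4Z)$ gives
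\begin{equation}\label{euler}
\sum_{l\ge0}\frac{(2k+2l)!}{(2k)!\,l!^2}Z^l=\frac{T_{2k}(1,Z)}{(1-4Z)^{2k+1/2}}.
\end{equation}
Since $T_k(X+Y,XY)=\sum_i\binom ki^2X^iY^{k-i}$, this proves \eqref{tC}, and hence $\psi S=g$. The symmetry of $C(i,j,l)$ in $j$ and $l$ gives $\psi\sum kt_k=\Theta g$. As $\Theta\psi=(\beta/d)\psi$, we obtain \eqref{Sg}.

Write $\mathcal F(x)={}_2F_1(\frac12,\frac12;1;x)$. Wan and Zudilin \cite[Theorem 2]{WZ} proved that, for $x$ and $y$ near $1$,
$$
\sum_{n=0}^\infty\frac{\binom{2n}n^2}{16^n}P_{2n}\left(\frac{(x+y)(1-xy)}{(x-y)(1+xy)}\right)\left(\frac{x-y}{1+xy}\right)^{2n}
=\frac{1+xy}2\mathcal F(1-x^2)\mathcal F(1-y^2).
$$
Take $x=c_1+is_1$ and $y=c_2+is_2$. The two fractions in parentheses become $-w/(s_1-s_2)$ and $iz/(s_1-s_2)$. By the quadratic transformation $\mathcal F(1-e^{2i\vartheta})=e^{-i\vartheta/2}\mathcal F(\sin^2\frac\vartheta2)$, the right-hand side becomes $(s_1-s_2)F_1F_2/\sqrt{2z}$. Since $1-4X=(s_1-s_2)^2/w^2$, it follows from \eqref{euler} and \eqref{Tn} that
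$$
g=\sum_{n\ge0}\binom{2n}n^2\frac{Y^nT_{2n}(1,X)}{(1-4X)^{2n+1/2}}=\frac{wF_1F_2}{\sqrt{2z}}.
$$
Dividing by $\psi=w/\sqrt d$ gives \eqref{RFF}.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}}(i). We have $s(ih)=s(i/h)>0$, and $s(ih)$ decreases strictly for $h\ge1$. So $s_1>s_2>0$ and $z>0$ on the connected region $h_2>\max\{h_1,1/h_1\}$. There the integral in \eqref{Tn} gives
$$
|t_k|\le\left(\frac{4\alpha+z^2/4}{w^2+z^2/4}\right)^k,
$$
and the ratio is less than $1$. The same integral gives a geometric bound in a complex neighbourhood of each point of the region. Hence \eqref{RFF}, with $R>0$, and the second formula in \eqref{Sg} extend to the whole region by analytic continuation.

Let $D=F^{-2}Q\,d/dQ$, and let $D_j$ be this operator in the variable $\tau_j$. Jacobi's formula $D\lambda=2\lambda(1-\lambda)$ gives $Ds=sc$ and $Dc=-s^2$. Thus, for $\{j,l\}=\{1,2\}$, we have $D_jz=s_j(s_jc_l-s_lc_j)$ and
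$$
D_j\log X=-\frac{c_j(s_j-s_l)}w,\qquad D_j\log Y=2s_j\left(\frac{c_1+c_2}{s_j-s_l}-\frac{c_j}w\right).
$$
We solve the linear equations $\Theta\log X=1$ and $\Theta\log Y=\frac12$, using $s_1c_2^2-s_2c_1^2=(s_1-s_2)(1+\alpha)$. The result is
\begin{equation}\label{Theta}
\Theta=b_1D_1+b_2D_2.
\end{equation}
The definitions of $\ell_j$ and $\rho$ say that
\begin{equation}\label{ell}
\ell_j=\rho(h_j)+D_j\log R,\qquad D_j\log F_j=\rho(h_j)+\frac1{\pi h_jF_j^2}.
\end{equation}
Therefore
$$
\sum_{k=0}^\infty kt_k=\kappa S+\frac R\pi\left(\frac{b_1F_2}{h_1F_1}+\frac{b_2F_1}{h_2F_2}\right)=\kappa S+\frac{A_1+A_2}{\pi h_1},
$$
as required.\qed

\medskip

Part (ii) requires four more lemmas. Let $H_n=\sum_{0<k\le n}1/k$. For $\nu=(i,n)$ write $\mathbf X^\nu=X^iY^n$ and
$$
a_1(\nu)=a(\nu)(2H_{2i+2n}-2H_i),\qquad a_2(\nu)=a(\nu)(2H_{2i+2n}+2H_{2n}-4H_n).
$$

\begin{lemma}\label{mirror}
Let $q_1=Q_2/Q_1$ and $q_2=-Q_1^2$. Then $q_j/X_j$ is a power series in $\Z[\frac12][[X,Y]]$ with constant term $1$, and
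\begin{equation}\label{mir}
g\log(q_j/X_j)=\sum_\nu a_j(\nu)\mathbf X^\nu\qquad(j=1,2).
\end{equation}
\end{lemma}

\begin{proof}
Note that $z=(s_1-s_2)^2/(1-\alpha+c_1c_2)$. The expansions of $s$ and $c$ then show that $X_j/q_j$ lies in $\Z[\frac12][[q_1,q_2]]$ and has constant term $1$. Inverting this substitution proves the first claim.

With $\theta=\theta_1+\theta_2$, the series $g$ is annihilated by
$$
\theta_1^2-X(2\theta+1)(2\theta+2)\quad\text{and}\quad\theta_2^3-2Y(2\theta_2+1)(2\theta+1)(2\theta+2).
$$
By the method of Frobenius, so is $g\log X_j+\sum a_j(\nu)\mathbf X^\nu$. The functions $s$ and $c$ are invariant under $\Gamma(4)$, while $F$ is a modular form of weight one for this group. Letting $\Gamma(4)$ act on $\tau_j$ in $g=wF_1F_2/\sqrt{2z}$, we see that $\tau_jg$ is a solution too. Hence $g\log q_j$ is a solution.

So the difference of the two sides of \eqref{mir} is a power series solution without constant term. The two operators determine all coefficients of such a solution recursively, and it must vanish.
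\end{proof}

From now on $p>3$ is a prime. The ring $\mathcal P=\Z_p[[X,Y]]=\Z_p[[q_1,q_2]]$ has two lifts of Frobenius, namely $\varphi\colon X_j\mapsto X_j^p$ and $\sigma\colon q_j\mapsto q_j^p$. With $r$ running over $\{0,\ldots,p-1\}^2$, put
$$
G_0=\sum_ra(r)\mathbf X^r,\qquad G_j=\sum_ra_j(r)\mathbf X^r\quad(j=1,2).
$$

\begin{lemma}\label{lift}
We have $G_1,G_2\in\Z_p[X,Y]$. For every $f\in\mathcal P$,
\begin{equation}\label{sig}
G_0f^\sigma\equiv G_0f^\varphi+pG_1(\theta_1f)^\varphi+pG_2(\theta_2f)^\varphi\pmod{p^2}.
\end{equation}
Moreover, $G_0g^\sigma\equiv g\pmod{p^2}$.
\end{lemma}

\begin{proof}
Write $a(\nu+r)=a(\nu)f_r(\nu)$. The denominator of the rational function $f_r$ is a product of factors $\nu_j+t$ with $0<t<p$. So $f_r\in\Z_p[[\nu_1,\nu_2]]$, with $f_r(0)=a(r)$ and $\partial_jf_r(0)=a_j(r)$. In particular $a_j(r)\in\Z_p$.

Next, $(pk)!=k!\,(p!)^kU(k)$, where
$$
\log U(k)=\sum_{j=0}^{k-1}\sum_{t=1}^{p-1}\log\Big(1+\frac{pj}t\Big)
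=\sum_{n\ge1}\frac{(-1)^{n-1}p^n}n\sum_{t=1}^{p-1}\frac1{t^n}\sum_{j=0}^{k-1}j^n.
$$
The innermost sum is a polynomial in $k$. Its coefficients are $p$-integral for $n\le2$, and in general they have valuation at least $-1-\operatorname{ord}_p(n+1)$ by the von Staudt--Clausen theorem. As $p\mid H_{p-1}$, it follows that $U(k)-1$ is a power series in $k$ whose coefficients lie in $p^2\Z_p$ and tend to $0$. Hence, for $\mu\in\N^2$,
\begin{equation}\label{Phi}
\Phi_r(\mu):=\frac{a(p\mu+r)}{a(\mu)}=a(r)+pa_1(r)\mu_1+pa_2(r)\mu_2+p^2\Psi_r(\mu),
\end{equation}
where $\Psi_r$ is a power series over $\Z_p$ converging on $\Z_p^2$. This gives
\begin{equation}\label{lucas}
g\equiv G_0g^\varphi+pG_1(\theta_1g)^\varphi+pG_2(\theta_2g)^\varphi\pmod{p^2}.
\end{equation}

Fix $l\in\{1,2\}$. We have $a_l(\nu+r)=a_l(\nu)f_r(\nu)+a(\nu)\partial_lf_r(\nu)$ and $pH_{pk}-H_k\in p^2\Z_p$. Taking $\nu=p\mu$, we get
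\begin{equation}\label{al}
pa_l(p\mu+r)\equiv a_l(\mu)\Phi_r(\mu)+pa(\mu)a_l(r)\pmod{p^2\Z_p}.
\end{equation}
Write $u=\log(q_l/X_l)=\sum u_\nu\mathbf X^\nu$. By Lemma \ref{mirror}, $a_l(\mu)=\sum_\nu u_\nu a(\mu-\nu)$ and $\nu_ju_\nu\in\Z_p$. Since $\Psi_r(\mu)-\Psi_r(\mu-\nu)\in\nu_1\Z_p+\nu_2\Z_p$, formula \eqref{Phi} shows that
$$
a_l(\mu)\Phi_r(\mu)\equiv\sum_\nu u_\nu\,a\big(p(\mu-\nu)+r\big)+p\sum_{j=1}^2a_j(r)\sum_\nu\nu_ju_\nu a(\mu-\nu)\pmod{p^2\Z_p}.
$$
Insert this into \eqref{al}, multiply by $\mathbf X^{p\mu+r}$, and sum over $\mu$ and $r$. We obtain
\begin{equation}\label{u1}
g\,(pu-u^\varphi)\equiv pg^\varphi\sum_{j=1}^2G_j(\theta_j\log q_l)^\varphi\pmod{p^2\mathcal P}.
\end{equation}

On the other hand, $X_j^\sigma=X_j^p(1+p\delta_j)$ with $\delta_j\in\mathcal P$, and Taylor's formula gives
\begin{equation}\label{taylor}
f^\sigma\equiv f^\varphi+p\delta_1(\theta_1f)^\varphi+p\delta_2(\theta_2f)^\varphi\pmod{p^2}.
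\end{equation}
Applying this to $f=q_l/X_l$ and using $q_l^\sigma=q_l^p$, we find
$$
pu-u^\varphi\equiv p\sum_{j=1}^2\delta_j(\theta_j\log q_l)^\varphi\pmod{p^2\mathcal P}.
$$
The matrix $(\theta_j\log q_l)$ has the identity as its constant term, so it is invertible over $\mathcal P$. Comparing with \eqref{u1} and using \eqref{lucas}, we get $\delta_j\equiv G_jg^\varphi/g\equiv G_j/G_0\pmod p$. Now \eqref{taylor} gives \eqref{sig}. The last claim follows from \eqref{sig} and \eqref{lucas}.
\end{proof}

\begin{lemma}\label{trunc}
Let $S_p=\sum_{k=0}^{p-1}t_k$. In $\mathcal P$ we have $S_p\equiv S/S^\sigma\pmod{p^2}$ and
\begin{equation}\label{weighted}
\sum_{k=0}^{p-1}kt_k\equiv\Theta S_p+\frac\beta dS_p-p\Big(\frac\beta d\Big)^p\Big(\frac{w^2-4\alpha}d\Big)^{(p-1)/2}\pmod{p^2}.
\end{equation}
The congruence \eqref{weighted} also holds for all $w,\alpha,\beta\in W$ with $d\in W^\times$.
\end{lemma}

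\begin{proof}
Let $r=(i,j,l)$ have entries in $\{0,\ldots,p-1\}$, and put $|r|=i+j+l$. Then
$$
C(i,j,x+l)=\binom{2x}x\frac{(2x+1)(2x+2)\cdots(2x+2|r|)}{\big(i!\,j!\,(x+1)\cdots(x+l)\big)^2}.
$$
Take $x=p\mu$. If $|r|\ge p$, the numerator has two factors divisible by $p$, so the value is $0$ modulo $p^2$. If $|r|<p$, then $\binom{2p\mu}{p\mu}\equiv\binom{2\mu}\mu\pmod{p^2}$ gives
\begin{equation}\label{digit}
C(i,j,p\mu+l)\equiv\binom{2\mu}\mu C(r)\big(1+2p\mu(H_{2|r|}-H_l)\big)\pmod{p^2}.
\end{equation}
For the same reason, the terms of total degree at least $p$ in $G_0$ and $pG_2$ vanish modulo $p^2$.

We use the known identities (see \cite{PS})
\begin{equation}\label{harm}
\sum_{l=0}^n\binom nl^2H_l=\binom{2n}n(2H_n-H_{2n}),\qquad
\sum_{l=0}^n\binom nl^2\big(1+2(n-2l)H_l\big)=0\quad(n\ge1).
\end{equation}
The first says that $\sum_{j+l=n}2C(r)(H_{2|r|}-H_l)=a_2(i,n)$. Since $\psi=\sum\binom{2\mu}\mu Y^\mu$, it follows from \eqref{tC}, \eqref{digit} and Lemma \ref{lift} that
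$$
\psi S_p\equiv G_0\psi^\varphi+pG_2(\theta_2\psi)^\varphi\equiv G_0\psi^\sigma\equiv\frac{g\psi^\sigma}{g^\sigma}\pmod{p^2}.
$$
As $S=g/\psi$, this is the first claim.

Again by \eqref{tC},
$$
\psi\sum_{k=0}^{p-1}kt_k-\Theta(\psi S_p)=\frac12\sum_{i+j<p}\ \sum_{l=0}^{p-1}\sum_{\mu\ge0}(j-l-p\mu)\,C(i,j,p\mu+l)X^iY^{j+l+p\mu}.
$$
Apply \eqref{digit} and sum first over $j+l=n$. The sum of $(j-l)C(r)$ is zero by symmetry. What remains is a multiple of the second sum in \eqref{harm}, so only $n=0$ contributes. The right-hand side is therefore congruent to
$$
-\frac p2(\theta_2\psi)^\varphi\sum_{i=0}^{p-1}\binom{2i}iX^i\equiv-p\,(Y\psi^3)^p(1-4X)^{(p-1)/2}\pmod{p^2}.
$$
Dividing by $\psi$ gives \eqref{weighted}.

Finally, the difference of the two sides of \eqref{weighted} is a homogeneous polynomial in $w^2,\alpha,\beta$ divided by a power of $d$. We have just shown that its coefficients are divisible by $p^2$. This proves the last claim.
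\end{proof}

We now interpret $S_p$ by means of the elliptic curves
$$
E_{s,c}\colon\ v^2=u\big(u^2+cu-s^2/4\big),\qquad\omega=du/v\qquad(s^2+c^2=1,\ s\ne0).
$$
This is a form of the Legendre family. For $s=s(\tau)$ and $c=c(\tau)$, the period lattice of $\omega$ is $2\pi iF(\Z+\Z\tau)$. The operator $D$ acts on $H^1_{\rm dR}$ through the Gauss--Manin connection. The classes $\omega$ and $D\omega$ form a basis, and their cup product is a constant in $\Z[\frac12]^\times$.

Write $E_j,\omega_j$ for the objects attached to $(s_j,c_j)$. Let $\mathcal R$ be the $p$-adic completion of the smooth $W$-algebra $W[s_1,c_1,s_2,c_2,R,1/(s_1s_2zd)]$. For any lift $\varphi$ of Frobenius to $\mathcal R$, the Verschiebung isogeny modulo $p$ induces a linear map $V\colon H^1_{\rm dR}(E_j)\to\varphi^*H^1_{\rm dR}(E_j)$. We use the following standard facts; see \cite{KaD} and \cite[Chapter 3 and Appendices 1 and 2]{Ka}.
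\begin{itemize}
\item[(a)] $V$ is horizontal, commutes with homomorphisms of elliptic curves, and multiplies the cup product by $p$. The maps $V$ for two lifts correspond under the Taylor isomorphism of the connection.
\item[(b)] Modulo $p$, the class $V\omega_j$ is $\omega_j^\varphi$ times the Hasse invariant.
\item[(c)] On the ordinary locus, division by the canonical subgroups defines a lift $\sigma$ that acts on expansions by $Q_j\mapsto Q_j^p$. For this lift, $V\omega_j=(F_j/F_j^\sigma)\,\omega_j^\sigma$.
\end{itemize}
Let $\mathcal M=H^1_{\rm dR}(E_1)\otimes H^1_{\rm dR}(E_2)$, on which $V$ acts factorwise, and put $\Omega=R\,\omega_1\otimes\omega_2$. Then $\Omega,D_1\Omega,D_2\Omega,D_1D_2\Omega$ is a basis of $\mathcal M$. Let $\Lambda$ denote the first coordinate in this basis, or in a pullback of it. At a point with values in $W$, the map $V$ goes from $H^1_{\rm dR}(E_j)$ to $H^1_{\rm dR}(E_j^{\Fr})$.

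\begin{lemma}\label{crys}
At every point with $s_j,c_j\in W$ and $s_1s_2zd\in W^\times$, we have
$$
S_p\equiv\Lambda(V\Omega)\quad\text{and}\quad D_jS_p\equiv\Lambda(VD_j\Omega)\pmod{p^2}.
$$
\end{lemma}

\begin{proof}
Let $\varphi$ be any lift. By (b),
\begin{equation}\label{VO}
V\Omega\equiv J_0\Omega^\varphi+pJ_1(D_1\Omega)^\varphi+pJ_2(D_2\Omega)^\varphi\pmod{p^2}
\end{equation}
with $J_0,J_1,J_2\in\mathcal R$. Modulo $p^2$, a change of lift replaces each $x^\varphi$ by $x^\varphi+pe_1(D_1x)^\varphi+pe_2(D_2x)^\varphi$ for certain functions $e_1,e_2$. So $J_0$ modulo $p^2$ does not depend on the lift.

By (c) and \eqref{RFF}, the expansion of $J_0$ in $Q_1$ and $Q_2/Q_1$ is therefore congruent to $S/S^\sigma$. By Lemma \ref{trunc} it is congruent to that of $S_p$. Both $J_0$ and $S_p$ are invariant under $R\mapsto-R$, so they are functions of the $s_j,c_j$ alone. On such functions the expansion map is injective modulo $p$, because their ring modulo $p$ is a domain and the expansions of $c_1,c_2$ are algebraically independent. By flatness it is injective modulo $p^2$. Hence $J_0\equiv S_p\pmod{p^2\mathcal R}$.

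By the chain rule, $D_j(x^\varphi)$ is a combination of $(D_1x)^\varphi$ and $(D_2x)^\varphi$ with coefficients in $p\mathcal R$. Applying $D_j$ to \eqref{VO} thus gives $\Lambda(VD_j\Omega)\equiv D_jJ_0\pmod{p^2}$.

The $c_j$ are \'etale coordinates on $\mathcal R$. At a point where they take the values $c_j^0$, choose the lift $c_j\mapsto c_j^p+(c_j^0)^{\Fr}-(c_j^0)^p$. It is compatible with $\Fr$ at that point, and specializing proves the lemma.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}}(ii). Both $E_1$ and $E_2$ have complex multiplication by $K$, so $s_j$ and $c_j$ are algebraic. Put $\eta_j=D_j\omega_j-\rho(h_j)\omega_j$. By \eqref{ell}, the periods of $\eta_j$ are $2i(1,\bar\tau_j)/(h_jF_j)$. Thus $\omega_j$ and $\eta_j$ span the two eigenlines of $K$ in $H^1_{\rm dR}(E_j)$, and in particular $\rho(h_j)$ is algebraic.

The identity map of $\C$ induces a quasi-isogeny between $E_1$ and $E_2$. We use it to identify their cohomology. Writing $\omega=\omega_1$ and $\eta=\eta_1$, and comparing periods, we get
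$$
\omega_2=\frac\omega m,\qquad\eta_2=\frac mn\,\eta.
$$
So $m$ is algebraic, which proves the first claim. The curves have good reduction over $W$, so all homomorphisms between them, and all their endomorphisms, are defined over $W[1/p]$. Hence $m$, $\rho(h_j)$, $A_j$ and $B_j$ lie in $W[1/p]$.

By \eqref{ell},
$$
D_1\Omega=\ell_1\Omega+\frac Rm\,\eta\otimes\omega,\qquad D_2\Omega=\ell_2\Omega+\frac{Rm}n\,\omega\otimes\eta.
$$
It follows that $\Lambda(\eta\otimes\omega)=-B_1$, $\Lambda(\omega\otimes\eta)=-B_2$ and
$$
\Xi:=b_1(D_1\Omega-\ell_1\Omega)+b_2(D_2\Omega-\ell_2\Omega)=A_1\,\eta\otimes\omega+A_2\,\omega\otimes\eta.
$$
In view of \eqref{Theta}, \eqref{weighted} and Lemma \ref{crys}, it remains to show that $\Lambda(V\Xi)=pL$.

If $p$ splits in $K$, then $\Fr$ is trivial on $K$. By (a) we have $V\omega=u\omega^{\Fr}$ and $V\eta=u'\eta^{\Fr}$ with $uu'=p$. Hence
$$
V\Xi=pA_1(\eta\otimes\omega)^{\Fr}+pA_2(\omega\otimes\eta)^{\Fr}.
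$$
If $p$ is inert, then $\Fr$ acts on $K$ by conjugation. So $V\omega=u\eta^{\Fr}$ and $V\eta=u'\omega^{\Fr}$, and now $uu'=-p$ because the cup product is alternating. Hence
$$
V\Xi=-pA_1(\omega\otimes\eta)^{\Fr}-pA_2(\eta\otimes\omega)^{\Fr}.
$$
In both cases $\Lambda(V\Xi)=pL$, and the theorem is proved.\qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{forms}}

Let $\varepsilon=(1+\sqrt5)/2$. The singular values in the next lemma are classical, but we include a short derivation.

\begin{lemma}\label{values}
The following values hold.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
(h_1,h_2)&s_1&s_2&m&\rho(h_1)&\rho(h_2)\\\hline
(1,3)&1&7-4\sqrt3&\sqrt{6\sqrt3-9}&0&-\frac{3-\sqrt3}{12}c_2\\
(\sqrt{3/5},\sqrt{15})&\varepsilon^4/8&\varepsilon^{-4}/8&\sqrt5/\varepsilon&\frac{\sqrt3(25+\sqrt5)}{480}&-\frac{\sqrt3(25-\sqrt5)}{480}\\
(1,5)&1&\varepsilon^{-12}&5/\varepsilon^3&0&-\frac{3-\sqrt5}{12}c_2
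\end{array}
$$
In the second row, $c_1=-\sqrt3(7-\sqrt5)/16$ and $c_2=\sqrt3(7+\sqrt5)/16$.
\end{lemma}

\begin{proof}
Let $m=F(\tau)/F(n\tau)$. The modular equations of degrees $3$ and $5$ \cite[Chapter 19, Entries 5 and 13]{Ber} state that
\begin{align}
s(\tau)^2&=\frac{(m^2-1)(9-m^2)^3}{64m^6},&s(3\tau)^2&=\frac{(m^2-1)^3(9-m^2)}{64m^2}&&(n=3),\label{m3}\\
s(\tau)^2&=\frac{(m-1)(5-m)^5}{64m^5},&s(5\tau)^2&=\frac{(m-1)^5(5-m)}{64m}&&(n=5).\label{m5}
\end{align}
From $F(i/h)=hF(ih)$ we get $\rho(1/h)=-\rho(h)$. The same formula shows that $m$ takes every value in $(1,n)$ on the imaginary axis. Differentiating $\log m$ along that axis and using $Ds=sc$, we obtain
\begin{equation}\label{rho}
\rho(nh)=\frac{m^2}n\rho(h)-\frac{2c(inh)}{I_n},\qquad\text{where } I_n=\frac{d\log s(n\tau)^2}{d\log m}.
\end{equation}
Explicitly,
$$
I_3=\frac{6m^2}{m^2-1}-\frac{18}{9-m^2},\qquad I_5=\frac{5m}{m-1}-\frac5{5-m}.
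$$

For $n=3$ and $m^2=6\sqrt3-9$, equation \eqref{m3} gives $s(ih)=1$, so $h=1$. It also gives $s(3i)=7-4\sqrt3$, and $I_3=12+4\sqrt3$. Likewise $n=5$ and $m=5/\varepsilon^3$ give $h=1$, $s(5i)=\varepsilon^{-12}$ and $I_5=18+6\sqrt5$. As $\rho(1)=0$, the first and third rows follow from \eqref{rho}.

Now choose $h$ with $m=\sqrt5/\varepsilon$ for $n=5$, and $h'$ with $m=\sqrt3/\varepsilon$ for $n=3$. Then
$$
s(ih)=s(ih')=\varepsilon^4/8>\varepsilon^{-4}/8=s(5ih)=s(3ih').
$$
This forces $5h=3h'>1$ and then $hh'=1$, so $h=\sqrt{3/5}$. The values of $c_1$ and $c_2$ follow, since $c(ih)$ has the sign of $h-1$. The two instances of \eqref{rho} read
$$
\rho(h_2)-\frac{\rho(h_1)}{\varepsilon^2}=-\frac{2c_2}{10+3\sqrt5},\qquad
\rho(h_2)+\frac{\rho(h_1)}{\varepsilon^2}=-\frac{2c_2}{18+12\sqrt5}.
$$
Solving them completes the second row.
\end{proof}

\noindent{\it Proof of Corollary \ref{cor}}. First let $h_1=1$, so that $s_1=1$ and $c_1=0$. Put $v=(1-s_2)/(1+s_2)$ and $\nu=-\rho(h_2)/c_2$. The definitions give $X=(1-v^2)/4$, $Y=-v^2/16$ and
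\begin{gather*}
R^2=\frac{4+v^2}{4v(1+v)},\qquad b_1=\frac{(2-v^2)\sqrt v}{4v^2},\qquad b_2=\frac{(1+v)\sqrt v}{2v^2},\\
b_1\ell_1=-\frac{(2-v^2)(4-v^2)}{8v^2(4+v^2)},\qquad b_2\ell_2=-\frac\nu v+\frac{(1-v)(4+8v-v^2)}{4v^2(4+v^2)}.
\end{gather*}
By Lemma \ref{values}, $v=\sqrt3/2$ for $h_2=3$, and $v=4\sqrt5/9$ for $h_2=5$.

For $(h_1,h_2)=(\sqrt{3/5},\sqrt{15})$ we have $w=7/8$, $\alpha=1/64$, $z=3/2$ and
$$
R=\frac{\sqrt{255}}{24},\qquad b_1,b_2=\frac{\sqrt3(89\sqrt5\mp105)}{585},\qquad\ell_1,\ell_2=-\frac{\sqrt3(79\sqrt5\pm95)}{2040}.
$$
Up to scaling, the three rows of Lemma \ref{values} thus give the triples \eqref{triples}. With $\zeta=\sqrt{38\sqrt3}$, the remaining constants are as follows.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c}
&\kappa&A_1&A_2&B_1&B_2\\\hline
\text{(X1)}&-\frac5{24}&\frac{5\zeta}{144}&\frac{4\sqrt3\,\zeta}{144}&-\frac{78}{19\zeta}&-\frac{6\sqrt3}{19\zeta}\\
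\text{(X2)}&-\frac{136}{585}&\frac{\sqrt{17}(85-4\sqrt5)}{2340}&\frac{\sqrt{17}(85+4\sqrt5)}{2340}&-\frac{2(75+4\sqrt5)}{85\sqrt{17}}&-\frac{2(75-4\sqrt5)}{85\sqrt{17}}\\
\text{(X3)}&-\frac3{16}&\frac{41\sqrt{101}}{2400}&\frac{45\sqrt{101}}{2400}&-\frac{915}{202\sqrt{101}}&-\frac{653}{202\sqrt{101}}
\end{array}
$$
Since $(5+4\sqrt3)^2\zeta^2=38(120+73\sqrt3)$, Theorem \ref{main}(i) yields (X1), (X2) and (X3).

For the primes in Conjecture \ref{c2}, the hypotheses of Theorem \ref{main}(ii) hold with $e=585$ and $e=16$, respectively. For (X2) we have $K=\Q(\sqrt{-15})$, and the table gives
$$
585L=\leg{17}p\left(75\leg{-15}p-\frac{16}{17}\leg5p\right).
$$
As $\beta/d=-9/85$ and $(w^2-4\alpha)/d=9/17$, the other term contributes $\frac{1053}{17}\leg{17}pp$. For (X3) we have $K=\Q(i)$ and
$$
16L=\leg{101}p\frac{16856\leg{-1}p-131}{7575}.
$$
As $\beta/d=-5/101$ and $(w^2-4\alpha)/d=80/101$, the other term contributes $\frac{6000}{7575}\leg{505}pp$. Conjecture \ref{c2} now follows by quadratic reciprocity.\qed

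\medskip

For Theorem \ref{forms} we need two further lemmas.

\begin{lemma}\label{cm}
In the setting of Lemma \ref{crys}, suppose that $E_1$ and $E_2$ are isogenous. Suppose also that one of them, say $E$, has endomorphism ring $\Z[\sqrt{-N}]$ with $p\nmid N$. Identify their cohomology by a quasi-isogeny, and write $\Omega=\xi\varpi$, where $\xi\in W[1/p]^\times$ and $\varpi$ is a multiple of $\omega\otimes\omega$ on $E$.

{\rm(i)} If $\leg{-N}p=-1$, then $S_p\equiv0\pmod{p^2}$.

{\rm(ii)} Let $\leg{-N}p=1$, and let $f\colon E\to E^{\Fr}$ be an isogeny of degree prime to $p$ with $f^*\varpi^{\Fr}=M\varpi$. Then there is $\gamma\in\Z[\sqrt{-N}]$ with $\gamma\bar\gamma=p\deg f$ and $\bar\gamma\in pW$ such that
$$
S_p\equiv\frac\xi{\xi^{\Fr}}\cdot\frac{\gamma^2}M\pmod{p^2}.
$$
\end{lemma}

\begin{proof}
We use Deuring's reduction theorem \cite[Chapter 13, \S4]{La}. In case (i) both curves have supersingular reduction. So $V\omega_1$ and $V\omega_2$ are divisible by $p$ by (b), and Lemma \ref{crys} applies.

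In case (ii) the reduction of $E$ is ordinary and has endomorphism ring $\Z[\sqrt{-N}]$. The reduction of $f$ followed by Verschiebung is a separable endomorphism $\gamma$ of degree $p\deg f$. Separability means that $\gamma\in W^\times$, so $\bar\gamma\in pW$. We have $f^*V\omega=\gamma\omega$, and hence $V\varpi=(\gamma^2/M)\varpi^{\Fr}$. Lemma \ref{crys} again gives the result.
\end{proof}

In (ii) we have $\gamma^2\equiv\gamma^2+\bar\gamma^2\pmod{p^2}$. In particular, if $\deg f=1$ and $\gamma=x+y\sqrt{-N}$, then $\gamma^2\equiv4x^2-2p\pmod{p^2}$.

\begin{lemma}\label{isog}
Let $c,c'\ne0$. Put $\varpi=c\,\omega\otimes\omega$ on $E_{s,c}$, and define $\varpi'$ on $E_{s',c'}$ in the same way. If $s'^2=s^2$, there is an isomorphism $E_{s,c}\to E_{s',c'}$ that pulls $\varpi'$ back to $\varpi$. If $s'^2=s^{-2}$, there is an isogeny of degree $2$ that pulls $\varpi'$ back to $-2\varpi$.
\end{lemma}

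\begin{proof}
Over an algebraically closed field, the curve $v^2=u(u^2+au+b)$ with the tensor $a(du/v)^{\otimes2}$ depends up to isomorphism only on $b/a^2$. This proves the first claim. The standard $2$-isogeny maps $E_{s,c}$ to $v^2=u(u^2-2cu+1)$ and preserves $du/v$ up to sign. If $s'^2=s^{-2}$, then $-s'^2/(4c'^2)=1/(4c^2)$, which proves the second claim.
\end{proof}

\noindent{\it Proof of Theorem \ref{forms}}. (i) At each point used below we have $s_j,c_j\in W$ and $s_1s_2zd\in W^\times$ for the primes in question. Moreover, $E_1$ and $E_2$ are isogenous and have complex multiplication by $\Q(\sqrt{-N})$. By Lemma \ref{cm}(i), we may assume that $\leg{-N}p=1$.

{\it Rows 1 and 3.} Take the points of Lemma \ref{values} with $h_1=1$. The curve $E=E_1\colon v^2=u^3-u/4$ has endomorphism ring $\Z[i]$. Apply Lemma \ref{cm} to this ring, with $\varpi=\omega\otimes\omega$, $f=\mathrm{id}$ and $\xi=R/m$. The $2$-torsion of $E$ is rational, so $\bar\gamma=a+bi$ with $a$ odd and $b$ even.

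In row 1 we have $\xi=\sqrt{19}/6$, and the result follows at once.

In row 3 we have $\xi=\sqrt{101}/(10\cdot5^{1/4})$. So $S_p\equiv\leg{101}p\chi\gamma^2\pmod{p^2}$, where $\chi$ is the fourth root of unity congruent to $5^{(p-1)/4}$ modulo $\bar\gamma$. By biquadratic reciprocity \cite[Chapter 9]{IR}, $\chi$ equals the quartic residue symbol of $a+bi$ modulo $5$. Thus $\chi=1,-1,i,-i$ according as $5$ divides $b$, $a$, $a-b$, $a+b$. The corresponding values of $\chi\gamma^2+\bar\chi\bar\gamma^2$ are $4a^2-2p$, $4b^2-2p$, $4ab$, $-4ab$, as required.

{\it Row 2.} Take the second point of Lemma \ref{values}, with $E=E_2$ and $\varpi=c_2\,\omega_2\otimes\omega_2$. Then
$$
\xi=\frac{Rm}{c_2}=\frac{10\sqrt{17}}{3\varepsilon(7+\sqrt5)}.
$$
If $\leg5p=1$, then $\Fr$ fixes $s_2^2$. Lemmas \ref{cm} and \ref{isog} give $S_p\equiv\leg{17}p\gamma^2$ with $\gamma\bar\gamma=p$.

If $\leg5p=-1$, then $(s_2^2)^{\Fr}=s_1^2$. The identity map of $\C$ induces an isogeny $E_2\to E_1$ of degree $5$. Composing it with the isomorphism $E_1\to E_2^{\Fr}$ of Lemma \ref{isog}, we obtain $f$ with $M=m^2c_1/c_2$. The formula for $\xi$ gives $\xi/\xi^{\Fr}=\leg{17}pM/5$. Write $\gamma=5y+x\sqrt{-15}$. Then $p=3x^2+5y^2$ and
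$$
\leg{17}pS_p\equiv\frac{\gamma^2+\bar\gamma^2}5=2p-12x^2\pmod{p^2}.
$$

{\it Rows 4--9.} Let $\delta=5-2\sqrt6$, and use the points in the following table. By \eqref{par}, each gives the indicated triple up to scaling, and so $t_k=\binom{2k}kv_k$. The last two columns are explained below.
$$
\begin{array}{c|c|c|c|c|c|c}
&(w,\alpha,\beta)&s_1&s_2&c_1c_2&M_0&\xi^2\\\hline
4&(1,1/4,-1)&\sqrt5-2&\sqrt5-2&-4(\sqrt5-2)&1&-5/16\\
5&(3,1/4,1)&i(3+2\sqrt2)&i(3-2\sqrt2)&-6&-2&-5/12\\
6&(2,1,9)&i(3-2\sqrt2)&i(3-2\sqrt2)&-6(3-2\sqrt2)&1&-2/9\\
7&(9,1/4,4)&i(9+4\sqrt5)&i(9-4\sqrt5)&18&-2&-65/72\\
8&(7,1/4,3)&7+4\sqrt3&7-4\sqrt3&8\sqrt{-3}&-2&-37/48\\
9&(5,1/4,9)&i\delta^2&i&-14\delta&7/9&-11/216
\end{array}
$$
In terms of Ramanujan's class invariants, $s(i\sqrt N)=G_N^{-12}$ and $s(1+i\sqrt N)^2=-g_N^{-24}$. The classical values \cite{Ra}
$$
G_5^{12}=2+\sqrt5,\quad G_9^{12}=7+4\sqrt3,\quad g_2=1,\quad g_6^{12}=3+2\sqrt2,\quad g_{10}^{12}=9+4\sqrt5
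$$
show that $E=E_2$ has endomorphism ring $\Z[\sqrt{-N}]$ in each row.

Put $\varpi_j=c_j\,\omega_j\otimes\omega_j$. We claim that some quasi-isogeny $E_2\to E_1$ pulls $\varpi_1$ back to $M_0\varpi_2$. In rows 4--8 this is Lemma \ref{isog}. In row 9 take $\tau=1+i\sqrt2$ and $c_2=c(\tau)=\sqrt2$. Here $F(\tau)/F(3\tau)$ lies in $(0,1)$. The first equation in \eqref{m3} has a unique root $m$ in that interval, given by $m^2=9\delta$. The second equation then gives $s(3\tau)^2=s_1^2$, and $c(3\tau)=7\sqrt2\,\delta$ because $c(3\tau)>0$. Composing the quasi-isogeny induced by the identity of $\C$ with an isomorphism from Lemma \ref{isog}, we get $M_0=c(3\tau)/(m^2c_2)=7/9$.

It follows that $\Omega=\xi\varpi_2$ with
$$
\xi^2=\frac{M_0R^2}{c_1c_2}=\frac{M_0d}{2zc_1c_2},
$$
which is the rational number in the last column. Hence $\xi/\xi^{\Fr}=\leg{\xi^2}p$.

In rows 4--8, $s_2^2$ is a unit of norm $1$ generating $\Q(\sqrt{N'})$, where $N'=5,2,2,5,3$, respectively. In row 9 it is rational, and we put $N'=1$. Since $\leg{-N}p=1$, the symbol $\leg{\xi^2}p$ equals $\leg\Delta p$ in rows 4, 7, 9, and $\leg{\Delta N'}p$ in rows 5, 6, 8.

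If $\leg{N'}p=1$, then $\Fr$ fixes $s_2^2$. Lemmas \ref{cm} and \ref{isog} give $p=x^2+Ny^2$ and $\leg\Delta pS_p\equiv4x^2-2p\pmod{p^2}$.

If $\leg{N'}p=-1$, then $\Fr$ inverts $s_2^2$. The same lemmas give $\gamma\bar\gamma=2p$ and
$$
\leg\Delta pS_p\equiv\mp\frac{\gamma^2+\bar\gamma^2}2\pmod{p^2},
$$
with the upper sign in rows 4, 7 and the lower sign in rows 5, 6, 8. Write $\gamma=x+y\sqrt{-5}$ in row 4, $\gamma=2x+y\sqrt{-N}$ in rows 5--7, and $\gamma=(x+y)+(x-y)i$ with $3\mid x-y$ in row 8. This gives the values in Table \ref{tab} and proves part (i).

(ii) Let $p\equiv3\pmod4$. At the point of row 8 both curves are supersingular, so $V\Omega$, $VD_1\Omega$ and $VD_2\Omega$ are divisible by $p$. Also $b_1,b_2\in W$, since $(w^2-4\alpha)(1+\alpha)=384$. By \eqref{Theta}, \eqref{weighted} and Lemma \ref{crys}, the first sum vanishes modulo $p$.

The second sum corresponds to $(w,\alpha,\beta)=(4,-4,-2)$. Up to scaling, this triple comes from $s_1=1$, $c_1=0$ and $s_2=2\sqrt2-3$. Here $E_1$ is supersingular, so $V\Omega$ and $VD_2\Omega$ are divisible by $p$. Moreover $b_2\in W$, and $b_1=0$ because $w^2+4\alpha=0$. The same argument shows that $p$ divides both $S_p$ and $\sum_{k=0}^{p-1}kt_k$.\qed

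\begin{thebibliography}{99}

\bibitem{Ber} B. C. Berndt, \emph{Ramanujan's Notebooks, Part III}, Springer, New York, 1991.

\bibitem{Be} F. Beukers, Supercongruences using modular forms, preprint, arXiv:2403.03301.

\bibitem{BV} F. Beukers and M. Vlasenko, Dwork crystals III: from excellent Frobenius lifts towards supercongruences, Int. Math. Res. Not. (2023), 20433--20483.

\bibitem{CWZ} H. H. Chan, J. Wan and W. Zudilin, Legendre polynomials and Ramanujan-type series for $1/\pi$, Israel J. Math. 194 (2013), 183--207.

\bibitem{CDLNS} S. Chisholm, A. Deines, L. Long, G. Nebe and H. Swisher, $p$-adic analogues of Ramanujan type formulas for $1/\pi$, Mathematics 1 (2013), 9--30.

\bibitem{CvH} M. J. Coster and L. Van Hamme, Supercongruences of Atkin and Swinnerton-Dyer type for Legendre polynomials, J. Number Theory 38 (1991), 265--286.

\bibitem{DJ} R. T. Delves and G. S. Joyce, On the Green function for the anisotropic simple cubic lattice, Ann. Physics 291 (2001), 71--133.

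\bibitem{IR} K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern Number Theory}, 2nd ed., Springer, New York, 1990.

\bibitem{KaD} N. M. Katz, Travaux de Dwork, S\'eminaire Bourbaki, Exp. 409, Lecture Notes in Math. 317, Springer, 1973, 167--200.

\bibitem{Ka} N. M. Katz, $p$-adic properties of modular schemes and modular forms, in: Modular Functions of One Variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{La} S. Lang, \emph{Elliptic Functions}, 2nd ed., Springer, New York, 1987.

\bibitem{MP} V. Mendju\v{s}i\'c and S. Pineda Montoya, Integral difference quotients and cubic Fricke supercongruences, preprint, arXiv:2612.30971.

\bibitem{PS} P. Paule and C. Schneider, Computer proofs of a new family of harmonic number identities, Adv. in Appl. Math. 31 (2003), 359--378.

\bibitem{Ra} S. Ramanujan, Modular equations and approximations to $\pi$, Quart. J. Math. 45 (1914), 350--372.

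\bibitem{RS} M. Rogers and A. Straub, A solution of Sun's \$520 challenge concerning $520/\pi$, Int. J. Number Theory 9 (2013), 1273--1288.

\bibitem{Sun14} Z.-W. Sun, On sums related to central binomial and trinomial coefficients, in: Combinatorial and Additive Number Theory: CANT 2011 and 2012, Springer Proc. Math. Stat. 101, Springer, New York, 2014, 257--312.

\bibitem{Sun26} Z.-W. Sun, Various conjectural series identities, preprint, arXiv:2603.29973.

\bibitem{WZ} J. Wan and W. Zudilin, Generating functions of Legendre polynomials: a tribute to Fred Brafman, J. Approx. Theory 164 (2012), 488--503.

\end{thebibliography}
\end{document}
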